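\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Galois groups of PAC substructures]{Galois groups of PAC substructures\\ in NIP and stable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
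\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
\begin{enumerate}
\item Every NIP theory $T$ has a variety of finite groups $\CV_T$ such that the absolute Galois groups of the PAC substructures containing a given model are exactly the $\CV_T$-projective profinite groups. Every variety occurs. The statement fails for supersimple theories.
\item These groups are exactly the projective ones if and only if every profinite group is a Galois group in $T$. With finitely many sorts, this happens if and only if there is an infinite indiscernible set.
\item In every stable theory, every projective profinite group is the absolute Galois group of a PAC substructure. We also determine the non-projective groups which occur, and so answer a question of Hoffmann.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}
By theorems of Ax \cite{Ax} and of Lubotzky and van den Dries \cite{LvdD}, the absolute Galois groups of \emph{pseudo-algebraically closed} (PAC) fields are precisely the projective profinite groups. The PAC property makes sense for substructures of the monster model $\FC$ of any theory $T$, and it is natural to ask what becomes of this classification. Hrushovski proved projectivity in the strongly minimal case \cite[Lemma 1.17]{Hru}. PAC substructures of stable structures were studied by Pillay and Polkowska \cite{PilPol} and by Hoffmann \cite{Hoff1,Hoff2}, who singled out two properties:
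\begin{enumerate}
\item[(P$_T$)] every profinite group is the group of a Galois extension in $\FC$;
\item[(PP$_T$)] up to isomorphism, the absolute Galois groups $\CG(P)$ of the PAC substructures $P$ of $\FC$ are exactly the projective profinite groups.
\end{enumerate}
The main results of \cite{Hoff2}, for stable $T$ with elimination of imaginaries, are that $\CG(P)$ is projective (Theorem 4.4 there), and that every projective group arises if types have finite multiplicity (Theorem 4.9). Thus PP$_T$ holds for $\omega$-stable $T$. Question 4.11 of \cite{Hoff2} asks for which stable theories it holds; see also \cite{Hoff3}. The obstacle is that an algebraic extension of a PAC substructure need not be PAC.

We answer this question, and we extend the classification from stable to NIP theories. Projective groups are not the right class in this generality, since a linear order, for instance, has no non-trivial Galois groups at all. Let $\CV_T$ be the class of finite groups $\aut(L/B)$, where $B\subseteq L$ is a Galois extension and $B$ contains a model. In the terminology of Beyarslan and Hrushovski \cite{BH}, these groups are \emph{geometrically represented} in $T$. They were studied for pseudofinite fields in \cite{BH,BC}.

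\begin{main}\label{A}
Let $T$ be NIP and let $M$ be a model. Then $\CV_T$ is a variety of finite groups. A profinite group is isomorphic to $\CG(P)$ for some PAC substructure $P\supseteq M$ if and only if it is $\CV_T$-projective.
\end{main}

It follows that, for NIP theories, Hoffmann's two properties agree once a model is named. We write $T(M)$ for $T$ with constants for the elements of $M$.

\begin{main}\label{B}
Let $T$ be NIP and let $M$ be a model. Then $\mathrm{P}_T$ holds if and only if $\mathrm{PP}_{T(M)}$ holds. If $T$ has finitely many sorts, then either
\begin{enumerate}
\item there is an infinite indiscernible set, and both properties hold; or
\item only finitely many non-abelian finite simple groups are Galois groups in $\FC$.
\end{enumerate}
\end{main}

For stable theories we get the complete list without naming parameters.

\begin{main}\label{C}
Let $T$ be stable with elimination of imaginaries. The absolute Galois groups of PAC substructures of $\FC$ are exactly
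\begin{enumerate}
\item the projective profinite groups, and
\item the closed subgroups of $\CG(\emptyset)$ which fix no non-algebraic type over $\acl(\emptyset)$.
\end{enumerate}
Consequently, $\mathrm{PP}_T$ holds if and only if there is a non-algebraic stationary type over $\emptyset$, or $\CG(\emptyset)$ is projective.
\end{main}

Item (2) cannot be omitted, so Theorem 4.4 of \cite{Hoff2} needs a correction. Its proof uses the existence of a non-algebraic stationary type over every substructure \cite[Fact 2.13]{Hoff2}, which can fail in a many-sorted theory. That theorem is correct whenever some sort of $P$ is infinite. Without this proviso, every infinite profinite group occurs as $\CG(P)$ in some superstable theory. The following table shows the limits of Theorem \ref{A}.

\begin{center}
\begin{tabular}{r|l}
statement & reference\\ \hline
the model $M$ cannot be dropped, even for superstable $T$ & Example \ref{ex.stable}\\
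every variety is $\CV_T$ for some NIP theory $T$ & Example \ref{ex.variety}\\
NIP cannot be replaced by supersimplicity & Example \ref{ex.simple}
\end{tabular}
\end{center}

The theorems rest on a necessary and sufficient condition, valid in every theory, for the relative form of the classification (Theorem \ref{criterion}). Sections \ref{sec.Galois} and \ref{sec.proj} prove it. They adapt the constructions of \cite{Hoff2}, which go back to field arithmetic \cite{FrJa}, with symmetric types in place of Morley sequences. We avoid the obstacle mentioned above by alternating regular and algebraic extensions along a chain; compare \cite{Koe} for fields. In Section \ref{sec.NIP} we verify the condition for NIP theories, using a theorem of Chernikov and Kaplan \cite{CK}. The dichotomy in Theorem \ref{B} combines bounded VC-dimension with the quasirandomness of large simple groups, in the sense of Gowers \cite{Gow}; for related results on subsets of finite groups see \cite{CPT}. Section \ref{sec.stable} treats stable theories, and Section \ref{sec.examples} contains the unstable examples. For unstable NIP theories we do not classify the groups $\CG(P)$ over an arbitrary base.

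\section{Basics}
\subsection{Conventions}
Throughout, $T$ is a complete, possibly many-sorted theory with an infinite sort. Its monster model $\FC$ is taken large enough for all sets and groups under discussion to be small. A \emph{model} is a small elementary substructure, and a \emph{global type} is a complete type over $\FC$. The letters $A,B,D,L,P$ denote small definably closed sets. Homomorphisms of profinite groups are continuous.

We assume that $T$ \textbf{eliminates quantifiers} and \textbf{codes finite sets}. The latter means that every finite set $E$ of finite tuples has a \emph{code}: a finite tuple fixed by exactly those automorphisms which preserve $E$. This is weaker than elimination of imaginaries. Both assumptions can be arranged by adding sorts for hereditarily finite sets and Morleyising, which preserves stability, simplicity and NIP. Statements called ``Fact'' are known. Numbered references to \cite{Hoff2} follow its arXiv version.

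\subsection{Known definitions and facts}
An extension $A\subseteq L$ is \emph{Galois} if $L\subseteq\acl(A)$ and $L$ is invariant under $\aut(\FC/A)$. The group $\aut(L/A)$ of elementary permutations of $L$ over $A$ is then profinite. We put $\CG(A):=\aut(\acl(A)/A)$, and $\CG(\emptyset):=\CG(\dcl(\emptyset))$.

\begin{fact}[\cite{Poi,MT}]\label{corr}
Let $A\subseteq L$ be Galois. The map $H\mapsto L^H$ is a bijection from the closed subgroups of $\aut(L/A)$ to the definably closed sets between $A$ and $L$, with inverse $B\mapsto\aut(L/B)$. If $H$ is normal, then $A\subseteq L^H$ is Galois with group $\aut(L/A)/H$. Every open subgroup is the stabiliser of a finite tuple from $L$.
\end{fact}

Only the coding of finite sets is needed here: if an open subgroup $U$ contains the stabiliser of a tuple $a$, then $U$ is the stabiliser of a code of the orbit $Ua$.

\begin{definition}
An extension $A\subseteq B$ is \emph{regular} if $B\cap\acl(A)=A$. The set $P$ is \emph{PAC} if every formula over $P$ which has a solution in a regular extension of $P$ has a solution in $P$.
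\end{definition}

By quantifier elimination this is Definition 2.1 of \cite{Hoff2}. By Fact \ref{corr}, the extension $A\subseteq B$ is regular if and only if the restriction map $\CG(B)\to\CG(A)$ is onto.

\begin{fact}[cf.\ {\cite[Lemma 2.10]{Hoff2}}]\label{artin}
Let a profinite group $G$ act on $L$ by elementary permutations, with open stabilisers. Then $L^G\subseteq L$ is Galois, and $G\to\aut(L/L^G)$ is an epimorphism.
\end{fact}
\begin{proof}
The set $L^G$ is definably closed. Each finite tuple from $L$ has a finite $G$-orbit, whose code lies in $L^G$. Thus $\aut(\FC/L^G)$ preserves all these orbits. So the extension is Galois and $G$ has dense image in its group. The image is compact, hence closed.
\end{proof}

A \emph{variety} $\CV$ is a non-empty class of finite groups closed under subgroups, homomorphic images and finite direct products. A profinite group $G$ is \emph{$\CV$-projective} if it is pro-$\CV$ and, for every epimorphism $H\to K$ with $H\in\CV$, every homomorphism $G\to K$ lifts to $H$. When $\CV$ consists of all finite groups, we get the \emph{projective} groups.

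\begin{fact}[{\cite[Sections 3.3 and 7.6]{RZ}, \cite[Section 22.4]{FrJa}}]\label{projfacts}
Every pro-$\CV$ group is a quotient of a $\CV$-projective group. Every epimorphism from a pro-$\CV$ group onto a $\CV$-projective group has a homomorphic section. Projective groups are torsion-free, and their closed subgroups are projective.
\end{fact}

\subsection{Symmetric types}
Let $H$ be a finite group. An \emph{$H$-tuple} is a family $\bar a=(a_h)_{h\in H}$ of pairwise distinct finite tuples of the same sort. For $k\in H$ we put $\bar a^k:=(a_{kh})_{h\in H}$, so that $(\bar a^k)^{k'}=\bar a^{kk'}$. A complete type $p(\bar x)$ of an $H$-tuple is \emph{$H$-symmetric} if $p(\bar x^k)=p(\bar x)$ for all $k\in H$.

Let $\CV_A$ be the class of finite groups isomorphic to $\aut(L/B)$ for some Galois extension $B\subseteq L$ with $A\subseteq B$. By Fact \ref{corr}, it is closed under subgroups and quotients, and it contains every finite continuous quotient of $\CG(B)$ for $B\supseteq A$.

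\begin{lemma}\label{tuples}
\begin{enumerate}
\item Let $B\subseteq L$ be Galois and let $\rho:\aut(L/B)\to H$ be an epimorphism. There is an $H$-tuple $\bar c$ in $L$ with $g(\bar c)=\bar c^{\rho(g)}$ for all $g$.
\item We have $H\in\CV_A$ if and only if there is an $H$-symmetric type over $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take a tuple $c$ with stabiliser $\ker\rho$ and put $c_{\rho(g)}:=g(c)$. The type of $\bar c$ over $B$ is $H$-symmetric, which gives one direction of (2). Conversely, if $\tp(\bar a/A)$ is $H$-symmetric, then the maps $\bar a\mapsto\bar a^k$ define a faithful action of $H$ on $\dcl(A\bar a)$ over $A$, and Fact \ref{artin} applies.
\end{proof}

\begin{definition}\label{def.base}
We say that $H$ is \emph{regularly realised} over $B$ if there is an $H$-tuple $\bar a$ such that
\begin{equation}\tag{$\ast$}
\text{for all $g\in\CG(B)$ and $k\in H$, some $f\in\aut(\FC)$ extends $g$ and maps $\bar a$ to $\bar a^k$.}
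\end{equation}
The set $A$ is a \emph{symmetry base} if every group in $\CV_A$ is regularly realised over every $B\supseteq A$.
\end{definition}

Passing to a subtuple shows that a subgroup of a regularly realised group is regularly realised.

\begin{lemma}\label{invariant}
If there is an $A$-invariant $H$-symmetric global type $p$, then $H$ is regularly realised over every $B\supseteq A$.
\end{lemma}
\begin{proof}
Let $\bar a$ realise $p|_{\acl(B)}$. Extend $g\in\CG(B)$ to $f_0\in\aut(\FC)$. Then $f_0(\bar a)$ realises $p|_{\acl(B)}$ by invariance, and so does $\bar a^k$ by symmetry. Compose $f_0$ with an automorphism over $\acl(B)$ which sends the former tuple to the latter.
\end{proof}

\section{Profinite groups as Galois groups}\label{sec.Galois}
The next proposition is a version of \cite[Proposition 3.1]{Hoff2} and \cite[Proposition 1.3.3]{FrJa} which needs no stability.

\begin{prop}\label{realise}
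Let $A\subseteq N$ be Galois and let $\alpha:G\to\aut(N/A)$ be an epimorphism of profinite groups. Let $(U_i)_{i<\lambda}$ be open normal subgroups of $G$ with trivial intersection, such that each $G/U_i$ is regularly realised over every $B\supseteq A$. Then there are a Galois extension $B\subseteq L$, with $A\subseteq B$ and $N\subseteq L$, and an isomorphism $\beta:G\to\aut(L/B)$ such that $\beta(g)|_N=\alpha(g)$ for all $g\in G$.
\end{prop}
\begin{proof}
We build an increasing chain $(L_i)_{i\leqslant\lambda}$ with compatible actions of $G$ by elementary permutations, with open stabilisers. Let $L_0:=N$, with $G$ acting through $\alpha$. At limit stages take unions.

Given $L_i$, put $B_i:=L_i^G\supseteq A$. By Fact \ref{artin}, each $g\in G$ acts on $L_i$ as the restriction of an element of $\CG(B_i)$. Choose a $G/U_i$-tuple $\bar a$ satisfying $(\ast)$ over $B_i$, and put $L_{i+1}:=\dcl(L_i\bar a)$. By $(\ast)$, the action of $g$ on $L_i$ extends to an elementary permutation of $L_{i+1}$ sending $\bar a$ to $\bar a^{gU_i}$. This extension is unique, so we obtain an action of $G$. Its stabilisers are open, since each element of $L_{i+1}$ is definable over $\bar a$ and finitely many elements of $L_i$. Its kernel is contained in $U_i$.

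The action on $L:=L_\lambda$ is therefore faithful. Put $B:=L^G$ and apply Fact \ref{artin}.
\end{proof}

\begin{cor}\label{variety}
If $A$ is a symmetry base, then $\CV_A$ is a variety.
\end{cor}
\begin{proof}
For $H_1,H_2\in\CV_A$, apply Proposition \ref{realise} with $N=A$, $G=H_1\times H_2$, and the kernels of the two projections.
\end{proof}

\section{Relatively projective profinite groups}\label{sec.proj}
\subsection{Embedding problems over a PAC substructure}
The following twisting argument is modelled on the field crossing argument of \cite{FrJa}.

\begin{prop}\label{lift}
Let $P$ be PAC, and let $\pi:H\to K$ be an epimorphism of finite groups, with $H$ regularly realised over $P$. Then every homomorphism $\rho:\CG(P)\to K$ lifts to $H$.
\end{prop}
\begin{proof}
Replacing $K$ by the image of $\rho$, and $H$ by its preimage, we may assume that $\rho$ is onto. Let $\bar c$ be the $K$-tuple given by Lemma \ref{tuples}(1), and let $\bar a$ be an $H$-tuple satisfying $(\ast)$ over $P$. For each $H$-tuple $\bar b$ of the same sort as $\bar a$, put
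$$E(\bar b):=\{(c_{\pi(h)},\bar b^h)\;:\;h\in H\}.$$
Let $\mathcal E$ be the family of all these finite sets. If $f\in\aut(\FC/P)$, $k\in H$ and $\pi(k)=\rho(f|_{\acl(P)})$, then
\begin{equation}\label{twist}
f\big(E(\bar b)\big)=\{(c_{\pi(kh)},f(\bar b)^h)\;:\;h\in H\}=E\big(f(\bar b)^{k^{-1}}\big).
\end{equation}
In particular, $\mathcal E$ is $P$-invariant.

Let $e$ be a code of $E(\bar a)$. Given $g\in\CG(P)$, choose $k$ with $\pi(k)=\rho(g)$, and then $f$ as in $(\ast)$. By \eqref{twist}, $f$ fixes $e$. Hence $\dcl(Pe)$ is a regular extension of $P$.

Choose a parameter-free formula $\chi$ with $\chi(\FC,e)=E(\bar a)$. The set of all $e'$ with $\chi(\FC,e')\in\mathcal E$ is definable over $\bar c$ and $P$-invariant, so it is definable over $P$. It contains $e$, and hence a point of $P$, because $P$ is PAC. Thus some $E(\bar b)$ is definable over $P$.

Now $\bar b$ lies in $\acl(P)$. Each $g\in\CG(P)$ sends $(c_1,\bar b)$ to an element of $E(\bar b)$. So there is a unique $\gamma(g)\in H$ with
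$$g(\bar b)=\bar b^{\gamma(g)}\quad\text{and}\quad c_{\rho(g)}=c_{\pi(\gamma(g))}.$$
The first equation shows that $\gamma$ is a continuous homomorphism, and the second that $\pi\gamma=\rho$.
\end{proof}

\subsection{PAC substructures with a prescribed group}

\begin{prop}\label{hull}
Let $B\subseteq L$ be Galois, and suppose that $G:=\aut(L/B)$ is $\CV$-projective for some variety $\CV\supseteq\CV_B$. Then there is a PAC substructure $P\supseteq B$ such that the restriction map $\CG(P)\to G$ is an isomorphism.
\end{prop}
\begin{proof}
Call $D\supseteq B$ \emph{full} if the restriction map $r_D:\CG(D)\to G$ is onto, and \emph{exact} if $r_D$ is an isomorphism. We make three observations.
\begin{enumerate}
\item[(i)] Every full $D$ has an exact extension inside $\acl(D)$. Indeed, $\CG(D)$ is pro-$\CV$, so $r_D$ has a section $s$. The set $\acl(D)^{s(G)}$ has absolute Galois group $s(G)$.
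\item[(ii)] The union of a chain of exact sets $D_i$ is exact, because its absolute Galois group is $\varprojlim\CG(D_i)$.
\item[(iii)] An extension of an exact set $D$ is full if and only if it is regular over $D$.
\end{enumerate}
Since $B$ is full, (i) gives an exact set $D_0$. Given an exact $D_n$, well-order the formulas over $D_n$ and treat them in turn, building a chain of exact sets which starts at $D_n$. Let $D$ be the current set and $\varphi$ the next formula. If $\varphi$ has a solution $d$ in some regular extension of $D$, then $\dcl(Dd)$ is full, and we replace $D$ by an exact extension of $\dcl(Dd)$ given by (i). Otherwise we keep $D$. At limit stages we use (ii). Let $D_{n+1}$ be the union of this chain.

The set $P:=\bigcup_n D_n$ is exact. Suppose that a formula $\varphi$ over $P$ has a solution in a regular extension $Q$ of $P$. By (iii), $Q$ is full, and hence regular over every exact subset of $P$. So a solution was added when $\varphi$ was treated. Thus $P$ is PAC.
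\end{proof}

Taking for $\CV$ the class of all finite groups gives a statement with no hypothesis on $T$.

\begin{cor}\label{anyT}
A projective profinite group is the absolute Galois group of a PAC substructure of $\FC$ if and only if it is the group of a Galois extension in $\FC$.
\end{cor}

\begin{remark}
Fix an infinite cardinal $\lambda$. In the proof above, one can treat types over subsets of size less than $\lambda$ in place of formulas, and use $\lambda^+$ rounds. Then $P$ realises every such type which is realised in a regular extension of $P$. For stable $T$ with elimination of imaginaries, this makes $P$ a $\lambda$-PAC substructure in the stronger sense of \cite{PilPol}.
\end{remark}

\begin{theorem}\label{criterion}
For any $T$ and $A$, the following are equivalent.
\begin{enumerate}
\item The set $A$ is a symmetry base.
\item The class $\CV_A$ is a variety, and the following holds for every Galois extension $B\subseteq N$ with $A\subseteq B$ and every epimorphism of profinite groups $\alpha:G\to\aut(N/B)$. The group $G$ is $\CV_A$-projective if and only if there are a PAC substructure $P\supseteq B$ and an isomorphism $\gamma:G\to\CG(P)$ with $\gamma(g)|_N=\alpha(g)$ for all $g\in G$.
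\end{enumerate}
In this case, the absolute Galois groups of the PAC substructures containing $A$ are exactly the $\CV_A$-projective groups.
\end{theorem}
\begin{proof}
Assume (1). By Corollary \ref{variety}, $\CV_A$ is a variety. If $P\supseteq A$ is PAC, then $\CG(P)$ is pro-$\CV_A$, and it is $\CV_A$-projective by Proposition \ref{lift}. Conversely, let $G$ be $\CV_A$-projective. Apply Proposition \ref{realise} over $B$, using all open normal subgroups of $G$. Then apply Proposition \ref{hull} to the resulting Galois extension. This gives $P$ and $\gamma$.

Assume (2), and let $H\in\CV_A$ and $B\supseteq A$. The pro-$\CV_A$ group $\CG(B)\times H$ is a quotient of a $\CV_A$-projective group $G$. Apply (2) to $N=\acl(B)$ and the induced map $G\to\CG(B)$. We get $P\supseteq B$ and a homomorphism $\rho:\CG(P)\to H$ such that $g\mapsto(g|_{\acl(B)},\rho(g))$ maps $\CG(P)$ onto $\CG(B)\times H$. The $H$-tuple attached to $\rho$ by Lemma \ref{tuples}(1) satisfies $(\ast)$ over $B$.

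For the last assertion take $N=B=A$.
\end{proof}

\begin{remark}\label{commute}
Let $p$ be a non-algebraic $A$-invariant global type with $p(x)\otimes p(y)=p(y)\otimes p(x)$. For every finite group $H$, the type $\bigotimes_{h\in H}p(x_h)$ is $A$-invariant and $H$-symmetric. By Lemmas \ref{tuples} and \ref{invariant}, $A$ is then a symmetry base and $\CV_A$ contains all finite groups. For example, PP$_T$ holds for algebraically closed valued fields in the geometric sorts (use the generic type of the residue field), and for the random graph with codes for finite sets (use the type of a new vertex with no neighbours).
\end{remark}

\section{NIP theories}\label{sec.NIP}
\subsection{PAC substructures over a model}
The first lemma holds in any theory.

\begin{lemma}\label{heir}
Let $M$ be a model and let $q\in S(M)$ be $H$-symmetric. Then
$$\Sigma(\bar x):=q(\bar x)\cup\{\varphi(\bar x,b)\leftrightarrow\varphi(\bar x^k,b)\;:\;\varphi\text{ a formula},\ b\in\FC,\ k\in H\}$$
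is consistent. Hence $\CV_M=\CV_T$, and this is the class of groups $H$ for which there is an $H$-symmetric global type.
\end{lemma}
\begin{proof}
A finite conjunction from $\Sigma$ can be written as
$$\delta(\bar x,b)=\theta(\bar x)\wedge\bigwedge_j\big(\varphi_j(\bar x,b)\leftrightarrow\varphi_j(\bar x^{k_j},b)\big),$$
with $\theta\in q$ and each $\varphi_j$ parameter-free. For every $b'\in M$ we have $\delta(\bar x,b')\in q$. So $\forall y\,\exists\bar x\,\delta(\bar x,y)$ holds in $M$, and therefore in $\FC$. Thus $\Sigma$ is consistent, and its completions are $H$-symmetric. By Lemma \ref{tuples}(2), $H\in\CV_M$ if and only if there is an $H$-symmetric global type. This condition does not depend on $M$.
\end{proof}

For the rest of this section, \textbf{$T$ is NIP}.

\begin{fact}\label{forking}
Let $M$ be a model. A formula forks over $M$ if and only if it divides over $M$ \cite[Theorem 1.1]{CK}. A global type does not fork over $M$ if and only if it is $M$-invariant \cite[Proposition 2.1]{HP}.
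\end{fact}

The following argument is the one by which Chernikov and Kaplan obtain non-forking heirs in \cite{CK}.

\begin{prop}\label{extension}
Every $H$-symmetric type $q$ over a model $M$ extends to an $M$-invariant $H$-symmetric global type.
\end{prop}
\begin{proof}
The partial type $\Sigma$ of Lemma \ref{heir} is consistent and invariant under $\aut(\FC/M)$. So the $M$-conjugates of any finite conjunction from $\Sigma$ are jointly consistent, and no such conjunction divides over $M$. By Fact \ref{forking}, $\Sigma$ does not fork over $M$. It therefore extends to a global type which does not fork over $M$. This type is $H$-symmetric, and it is $M$-invariant by Fact \ref{forking}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{tuples}(2), Proposition \ref{extension} and Lemma \ref{invariant}, $M$ is a symmetry base. By Lemma \ref{heir}, $\CV_M=\CV_T$. Apply Theorem \ref{criterion}.
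\end{proof}

Note that we have also proved the relative statement, Theorem \ref{criterion}(2), for $A=M$.

\begin{cor}
All PAC substructures containing a model $M$ have projective absolute Galois group if and only if $\CV_T$ is closed under finite Frattini covers.
\end{cor}
\begin{proof}
Suppose that $\CV_T$ is closed under such covers. Let $G$ be $\CV_T$-projective, and let $G\to K$ and $H\to K$ be epimorphisms, with $H$ finite. A minimal subgroup of $H$ mapping onto $K$ is a Frattini cover of $K\in\CV_T$. So it lies in $\CV_T$, and $G\to K$ lifts to it. Thus $G$ is projective.

Conversely, let $H\to K$ be a finite Frattini cover of $K\in\CV_T$. By Theorem \ref{A} and Fact \ref{projfacts}, some $\CG(P)$, with $P\supseteq M$ PAC, maps onto $K$. If $\CG(P)$ is projective, this map lifts to $H$, and the lift is onto. So $H\in\CV_T$.
\end{proof}

\subsection{When all projective groups occur}

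\begin{lemma}\label{limit}
Let $(\bar a_i)_{i<\omega}$ be $H$-tuples of the same sort. Suppose that for every finite $J\subseteq\omega$ and every $k\in H$, some automorphism sends $\bar a_i$ to $(\bar a_i)^k$ for $i\in J$ and fixes $\bar a_i$ for $i\notin J$. Then there is an $H$-symmetric global type which is invariant over $\bigcup_i\bar a_i$.
\end{lemma}
\begin{proof}
Let $p$ be the limit of the types $\tp(\bar a_i/\FC)$ along a non-principal ultrafilter. It is invariant over $\bigcup_i\bar a_i$. If it is not symmetric, there are $\varphi$, $b$, $k$ and an infinite $S\subseteq\omega$ such that $\varphi(\bar a_i,b)\wedge\neg\varphi((\bar a_i)^k,b)$ holds for all $i\in S$. For finite $J\subseteq S$, let $f_J$ be an automorphism as in the hypothesis. For $i\in S$, the formula $\varphi(\bar a_i,f_J^{-1}(b))$ holds if and only if $i\notin J$. This contradicts NIP.
\end{proof}

\begin{cor}\label{indiscernible}
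If $A$ contains an infinite indiscernible set, then $\CV_T$ contains all finite groups, and the absolute Galois groups of the PAC substructures containing $A$ are exactly the projective groups.
\end{cor}
\begin{proof}
For any finite $H$, choose infinitely many disjoint $H$-tuples in the indiscernible set. Apply Lemmas \ref{limit}, \ref{heir} and \ref{invariant}, and Theorem \ref{criterion}.
\end{proof}

\begin{theorem}\label{allgroups}
For any model $M$, the following are equivalent.
\begin{enumerate}
\item Property $\mathrm{P}_T$ holds.
\item The class $\CV_T$ contains all finite groups.
\item Property $\mathrm{PP}_{T(M)}$ holds.
\item Every projective group is the absolute Galois group of a PAC substructure.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1) and let $H$ be finite. Take a Galois extension with group $H^{|T|^+}$. By Lemma \ref{tuples}(1), each coordinate projection gives an $H$-tuple. Infinitely many of these tuples have the same sort, and they satisfy the hypothesis of Lemma \ref{limit}. So $H\in\CV_T$ by Lemma \ref{heir}, and (2) holds.

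Theorem \ref{A} shows that (2) implies (3), and clearly (3) implies (4). Finally, (4) implies (1) by Fact \ref{corr}, since every profinite group is a quotient of a projective one.
\end{proof}

\subsection{Finitely many sorts}
We now show that large simple Galois groups produce an indiscernible set. We use two classical results.

\begin{fact}[Jordan; {\cite[Theorem 14.12]{Isa}}]\label{jordan}
For every $n$ there is $J(n)$ such that every finite subgroup of $\mathrm{GL}_n(\mathbb C)$ has an abelian normal subgroup of index at most $J(n)$.
\end{fact}

\begin{fact}[Dudley; see \cite{Hau}]\label{packing}
For all $d$ and $\varepsilon>0$ there is $N$ with the following property. Every family of subsets of a finite set $F$, of VC-dimension at most $d$, splits into at most $N$ classes such that any two sets in one class differ in at most $\varepsilon|F|$ points.
\end{fact}

Below, averages $\EE$ and $L^2$-norms refer to the uniform probability measure. The next lemma uses the standard eigenvalue multiplicity argument for quasirandom groups \cite{Gow}.

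\begin{lemma}\label{quasirandom}
Let a finite group $H$ act transitively on a finite set $F$. Suppose that every non-trivial irreducible complex representation of $H$ has dimension greater than $4N$. If the $H$-orbit of a function $f:F\to\mathbb R$ is covered by $N$ sets of $L^2$-diameter at most $\varepsilon$, then $\|f-\EE f\|\leqslant\varepsilon$.
\end{lemma}
\begin{proof}
Put $v:=f-\EE f$ and suppose that $\|v\|>\varepsilon$. One of the $N$ sets contains $gf$ for a proportion at least $1/N$ of the $g\in H$. After a translation, we see that $\|gv-v\|\leqslant\varepsilon$ for a proportion at least $1/N$ of the $g$. For these $g$ we have $\langle gv,v\rangle\geqslant\|v\|^2-\varepsilon^2/2\geqslant\|v\|^2/2$. Hence
$$\EE_g\langle gv,v\rangle^2\geqslant\|v\|^4/(4N).$$
On the other hand, the operator $R(w):=\EE_g\langle w,gv\rangle gv$ is positive, commutes with $H$, and has trace $\|v\|^2$. Its image is orthogonal to the constants, which are the only invariant functions. So each non-zero eigenvalue has multiplicity greater than $4N$. It follows that $\EE_g\langle gv,v\rangle^2=\langle Rv,v\rangle<\|v\|^4/(4N)$, a contradiction.
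\end{proof}

\begin{theorem}\label{simple}
Let $X$ be a finite union of sorts. Suppose that infinitely many non-isomorphic non-abelian finite simple groups are quotients of groups of elementary permutations of finite subsets of $X$. Then $X$ contains an infinite indiscernible set.
\end{theorem}
\begin{proof}
\underline{Quasirandom orbits.}
Given $n\geqslant1$, choose one of these simple groups $S$ with $|S|>J(n)$. Let $H_n$ be a group of elementary permutations of a finite subset of $X$ which maps onto $S$, while none of its proper subgroups does. A proper normal subgroup of $H_n$ then has trivial image in $S$. So every non-trivial quotient of $H_n$ maps onto $S$. An abelian normal subgroup of such a quotient has trivial image in $S$, and hence index at least $|S|$. By Fact \ref{jordan}, all non-trivial representations of $H_n$ have dimension greater than $n$.

Let $F_n$ be a non-trivial orbit of $H_n$; then $|F_n|>n$. Passing to a subsequence, we may assume that all $F_n$ lie in one sort. Write $\mu_n$ for the uniform probability measure on any power of $F_n$.

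\medskip\noindent
\underline{A zero-one law.}
For a parameter-free formula $\psi(x_1,\ldots,x_k;y)$, put
$$m_n(b):=\mu_n\big(\psi(F_n^k;b)\big),\qquad\delta_n(\psi):=\sup_{b\in\FC}\,m_n(b)\big(1-m_n(b)\big).$$
We show that $\delta_n(\psi)\to0$, by induction on $k$. The case $k=0$ is trivial. For $k\geqslant1$, define $f_b:F_n\to[0,1]$ by $f_b(a):=\mu_n(\psi(a,F_n^{k-1};b))$. Then $\EE f_b=m_n(b)$, and
\begin{equation}\label{variance}
m_n(b)\big(1-m_n(b)\big)=\EE\big(f_b(1-f_b)\big)+\|f_b-\EE f_b\|^2.
\end{equation}
The first summand tends to $0$ uniformly in $b$, by the induction hypothesis applied to $\psi$ with $x_1$ regarded as a parameter variable.

For the second summand, fix $\varepsilon>0$. By NIP, the family of sets $\psi(F_n^k;b)$ has VC-dimension bounded independently of $n$. Moreover,
$$\|f_b-f_{b'}\|^2\leqslant\EE|f_b-f_{b'}|\leqslant\mu_n\big(\psi(F_n^k;b)\,\triangle\,\psi(F_n^k;b')\big).$$
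By Fact \ref{packing}, the family $\{f_b:b\in\FC\}$ is covered by $N$ sets of diameter at most $\varepsilon$, with $N$ independent of $n$. This family is $H_n$-invariant: each $h\in H_n$ extends to some $\tilde h\in\aut(\FC)$, and $f_b\circ h^{-1}=f_{\tilde h(b)}$. For $n\geqslant4N$, Lemma \ref{quasirandom} gives $\|f_b-\EE f_b\|\leqslant\varepsilon$ for all $b$. By \eqref{variance}, the induction is complete.

\medskip\noindent
\underline{The indiscernible set.}
Fix a non-principal ultrafilter $\mathcal U$ on $\omega$. By the zero-one law, $\lim_{\mathcal U}\mu_n(\psi(F_n^k))$ is $0$ or $1$ for every parameter-free $\psi(x_1,\ldots,x_k)$. The formulas with limit $1$ therefore form a complete type in the variables $x_1,x_2,\ldots$. This type is invariant under permutations of the variables. It contains $x_i\neq x_j$ for $i\neq j$, since $|F_n|\to\infty$. Any realisation is an infinite indiscernible set.
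\end{proof}

Say that a union of sorts $X$ \emph{supports} $T$ if $e\in\dcl(X\cap\acl(e))$ for every element $e$. In that case, every finite Galois group $\aut(L/B)$ is a quotient of a group of elementary permutations of a finite subset of $X$. Indeed, $L\subseteq\dcl(BF)$ for some finite $\CG(B)$-invariant $F\subseteq X\cap\acl(B)$, and we can take the group induced by $\CG(B)$ on $F$.

\begin{cor}\label{dichotomy}
Suppose that a finite union of sorts supports $T$. Then the conditions of Theorem \ref{allgroups} are also equivalent to each of the following.
\begin{enumerate}
\item[(5)] Infinitely many non-isomorphic non-abelian finite simple groups are groups of Galois extensions in $\FC$.
\item[(6)] There is an infinite indiscernible set.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (1) implies (5). By Theorem \ref{simple}, (5) implies (6). By Corollary \ref{indiscernible}, (6) implies (2).
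\end{proof}

Theorem \ref{B} follows from Theorem \ref{allgroups} and Corollary \ref{dichotomy}. The corollary also covers every one-sorted NIP theory, after codes for finite sets are added.

\section{Stable theories}\label{sec.stable}
In this section \textbf{$T$ is stable and eliminates imaginaries}. Types over algebraically closed sets are then stationary. Hence $\tp(a/A)$ is stationary if and only if $\tp(a/\acl(A))$ is fixed by $\CG(A)$, that is, if and only if $A\subseteq\dcl(Aa)$ is regular.

\begin{lemma}\label{stationary}
The following are equivalent.
\begin{enumerate}
\item There is a non-algebraic stationary type over $A$.
\item The set $A$ has a proper regular extension.
\item The set $A$ is a symmetry base and $\CV_A$ contains all finite groups.
\end{enumerate}
These conditions hold if $A\not\subseteq\acl(\emptyset)$, and also if some sort of $A$ is infinite.
\end{lemma}
\begin{proof}
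Conditions (1) and (2) are equivalent by the preceding observation. They also say that there is a non-algebraic $A$-invariant global type. In a stable theory such a type commutes with itself, so Remark \ref{commute} gives (3). If (3) holds, take a $\ZZ/2\ZZ$-tuple $\bar a$ satisfying $(\ast)$ over $A$. Then $\dcl(A\bar a)$ is a proper regular extension of $A$.

If $a\in A\setminus\acl(\emptyset)$, then $\aut(\FC/A)$ fixes $\tp(a/\acl(\emptyset))$. The global non-forking extension of this type is thus $A$-invariant and non-algebraic. If some sort of $A$ is infinite, a non-principal ultrafilter on it gives such a global type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Any model satisfies the conditions of Lemma \ref{stationary}. So, by Theorem \ref{criterion}, every projective group is the absolute Galois group of a PAC substructure.

Let $P$ be PAC. If $P$ satisfies the conditions of the lemma, then $\CG(P)$ is projective by Theorem \ref{criterion}. Otherwise $P\subseteq\acl(\emptyset)$, and $\CG(P)$ is a closed subgroup of $\CG(\emptyset)$ which fixes no non-algebraic type over $\acl(\emptyset)$. Conversely, let $H$ be such a subgroup. Then $\acl(\emptyset)^H$ has no proper regular extension, so it is PAC, and its absolute Galois group is $H$.

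If there is a non-algebraic stationary type over $\emptyset$, then no subgroup is as in (2), and PP$_T$ holds. If there is none, then $\CG(\emptyset)$ itself is as in (2). In that case PP$_T$ holds if and only if $\CG(\emptyset)$ is projective, since closed subgroups of projective groups are projective.
\end{proof}

Lemma \ref{stationary} and Theorem \ref{criterion} also remove the finite multiplicity assumption from the relative statement \cite[Theorem 4.9]{Hoff2}, over every base which carries a non-algebraic stationary type.

\begin{example}\label{ex.stable}
\emph{Every infinite profinite group $G$ is the absolute Galois group of a PAC substructure in some superstable theory with elimination of imaginaries.}

Take a sort $X=G\times\omega$ and, for each open normal subgroup $U$, a sort $Y_U=G/U$. The language names the right translations of each $Y_U$, the projections $Y_U\to Y_{U'}$ for $U\leqslant U'$, and the projections $\pi_U:X\to Y_U$. Let $T$ be obtained from the theory of this structure by adding imaginaries and Morleyising. Put $Y:=\bigcup_UY_U\subseteq\acl(\emptyset)$.

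The elementary permutations of $Y$ are exactly the left translations by $G$. Once $Y$ is named, $X$ carries only unary predicates, all of whose non-empty Boolean combinations are infinite. Hence $T$ is superstable, algebraic closure is trivial on $X$, all types over $Y$ are stationary, and disjoint tuples from $X$ are independent over $Y$. In particular $\acl(\emptyset)=\dcl(Y)$ and $\CG(\emptyset)\cong G$.

We claim that $P:=\dcl(\emptyset)$ has no proper regular extension, and so is PAC. Let $e\notin\acl(\emptyset)$, say $e\in\dcl(Y\bar a)$ with $\bar a$ a finite tuple from $X$. The set $F:=X\cap\acl(e)$ is contained in $\bar a$, so it is finite and definable over $e$. Suppose that $F$ is empty. Choose $\bar a'\equiv_{Ye}\bar a$ independent from $\bar a$ over $Ye$. Then $\bar a$ and $\bar a'$ are disjoint, hence independent over $Y$. Since $e\in\dcl(Y\bar a)\cap\dcl(Y\bar a')$, it follows that $e$ is algebraic, a contradiction.

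So $F$ is non-empty. Choose $U$ of index greater than $|F|$. Then $\pi_U(F)$ is a non-empty proper subset of $Y_U$. Its code lies in $\dcl(e)\cap\acl(\emptyset)$, but not in $P$, since $G$ is transitive on $Y_U$. This proves the claim.

For $G=(\ZZ/2\ZZ)^\omega$ we get a countable superstable theory in which PP$_T$ fails. If substructures are not allowed to have empty sorts, add one new named point to each original sort; this does not affect the argument.
\end{example}

\section{Unstable examples}\label{sec.examples}
In each example we add codes for finite sets and Morleyise. The original sorts then support the resulting theory $T$.

\begin{example}\label{ex.variety}
\emph{Every variety $\CV$ is $\CV_T$ for some NIP theory $T$.}

For each $H\in\CV$, up to isomorphism, take a sort $(\QQ,<)$ and a sort $\QQ\times H$, with the projection to $\QQ$ and the right translations by $H$. Any finitely many sorts are interpretable in $(\QQ,<)$, so $T$ is NIP.

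An automorphism preserving a finite subset of the original sorts fixes its projections to the ordered sorts. On each fibre which meets the subset, it acts by a left translation. So the group of elementary permutations of this subset lies in $\CV$, and $\CV_T\subseteq\CV$. Conversely, take a fibre of $\QQ\times H$, computed in $\FC$, which is disjoint from a model $M$. Translating this fibre alone is an automorphism over $M$. Hence there is an $H$-symmetric type over $M$, and $H\in\CV_T$.

Galois groups on finitely many of these sorts have bounded exponent, so there is no infinite indiscernible set. Taking for $\CV$ all finite groups shows that Corollary \ref{dichotomy} needs its hypothesis on the sorts.
\end{example}

\begin{example}\label{ex.abelian}
Consider $\QQ^2$ with the preorder given by the first coordinate and with the natural circular order on each class. This one-sorted structure is interpretable in $(\QQ,<)$. An elementary permutation of a finite set preserves each class and rotates the points in it, so all Galois groups are abelian. Rotating $n$ points of a class disjoint from a model shows that $\ZZ/n\ZZ\in\CV_T$.

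Thus $\CV_T$ is the variety of all finite abelian groups. By Theorem \ref{A} and Pontryagin duality, the groups $\CG(P)$, for PAC substructures $P$ containing a model, are exactly the products $\prod_p\ZZ_p^{\lambda_p}$, where the $\lambda_p$ are cardinals. In particular, the word ``non-abelian'' cannot be dropped from Theorem \ref{simple}.
\end{example}

\begin{example}\label{ex.simple}
\emph{There is a supersimple theory with elimination of imaginaries such that $\CV_T$ contains all finite groups, but both implications of Theorem \ref{A} fail.}

For $n=4,8,16,\ldots$, let $R_n$ be a relation symbol of arity $n+2$. Consider the finite structures in which $R_n$ holds only of tuples of distinct elements, and on such tuples
\begin{equation}\label{axiom}
R_n(y,y',x_1,\ldots,x_n)\;\leftrightarrow\;\neg R_n(y',y,x_2,\ldots,x_n,x_1).
\end{equation}
Let $c$ be the permutation of coordinates in \eqref{axiom}. Its order is $n$, which is even. So \eqref{axiom} can be satisfied on each set of size $n+2$, independently of all other sets. Consequently, compatible structures on any family of subsets of a set extend to the whole set.

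The Fra\"{\i}ss\'e limit therefore exists. It has quantifier elimination and trivial algebraic closure, and disjointness satisfies the independence theorem over every set. By \cite{KP}, it is supersimple of SU-rank $1$.

\medskip\noindent
\underline{Imaginaries.}
Let $e=f(\bar a)$ be an imaginary, with $f$ definable without parameters. Let $F$ be the set of entries of $\bar a$ which are algebraic over $e$. By Neumann's lemma there is $\bar a'\equiv_{Fe}\bar a$ disjoint from $\bar a$ over $F$. If $\bar a''\equiv_F\bar a$ is disjoint from $\bar a$ over $F$, amalgamation gives $\bar b$ with $\bar a\bar b\equiv\bar a''\bar b\equiv\bar a\bar a'$. So $f(\bar a'')=f(\bar b)=e$. For arbitrary $\bar a''\equiv_F\bar a$, we get the same conclusion by passing through a third copy disjoint from both over $F$. Hence $e\in\dcl(F)$. This is weak elimination of imaginaries, so $T$ eliminates imaginaries.

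\medskip\noindent
\underline{All finite groups occur over a model.}
Let a finite group $H$ act on $M\sqcup H$, trivially on the model $M$ and by left translation on $H$. Let $Z$ be the set of $(n+2)$-tuples of distinct elements, not all from $M$. The permutation $c$ acts on the set of $H$-orbits on $Z$. A fixed point would give an element of $H$ with both a $2$-cycle and an $n$-cycle. This is impossible, because all non-trivial cycles of an element of $H$ have the same length. Since the order of $c$ is a power of $2$, all its cycles on the set of $H$-orbits have even length. We may therefore define $R_n$ on $Z$ alternately along these cycles. This gives an $H$-invariant structure which extends $M$ and satisfies \eqref{axiom}. Embedding it in $\FC$ over $M$ yields an $H$-symmetric type over $M$.

\medskip\noindent
\underline{No $\CG(A)$ contains $\ZZ_2$.}
Suppose that $g\in\CG(A)$ topologically generates a copy of the $2$-adic integers. This copy acts faithfully on the elements of $\acl(A)$ in the original sort. So $g$ has cycles of lengths $2^s$ and $2^t$, for some $1\leqslant s<t$. Then $g^{2^{s-1}}$ has a $2$-cycle and an $n$-cycle with $n=2^{t-s+1}$, which contradicts \eqref{axiom}.

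Thus the projective group $\ZZ_2$ is not an absolute Galois group in $\FC$. On the other hand, choose $B\supseteq M$ with $\ZZ/2\ZZ$ a quotient of $\CG(B)$. There is a PAC regular extension $P$ of $B$: use the chain in the proof of Proposition \ref{hull}, adding solutions in regular extensions but omitting step (i). The group $\CG(P)$ has a non-trivial Sylow $2$-subgroup and contains no copy of $\ZZ_2$. So it has torsion, and it is not projective.
\end{example}

\end{document}
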